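# Hypergeometric tau functions as matrix soliton tau functions in $T$ variables: the complete list of specializations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov showed that, for four families of the parameters ${\bf t}^*$ and for their dilations, the hypergeometric tau function $\tau({\bf t},T,{\bf t}^*)$ is an infinite-soliton tau function in the variables $T$. He left other values of ${\bf t}^*$ open. Let $\gamma(w)=\exp\sum t_m^*w^m$. We prove that $\tau$ is a soliton tau function of a dual matrix KP (and Toda lattice) hierarchy if and only if $\gamma'/\gamma$ is rational, or $\gamma(qw)/\gamma(w)$ is rational for some $q$ which is not a root of unity. The spectral parameters of the solitons may be arbitrary distinct nonzero numbers. When $\log\gamma$ is a polynomial, the least size of the matrices equals its degree. We also prove that Orlov's lists are complete for the two kinds of duality which he considered.

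## 1. Introduction

The hypergeometric tau functions of Orlov and Scherbin [1] are the series over partitions

$$\tau({\bf t},T,{\bf t}^*)=\sum_\lambda e^{\sum_{i\ge1}(T_{-i}-T_{\lambda_i-i})}\,s_\lambda({\bf t})\,s_\lambda({\bf t}^*).\tag{1}$$

We omit a normalizing factor, and also the discrete variable, which only shifts the index of $T$. These series solve the KP hierarchy in the times ${\bf t}$. They include perturbation series of matrix integrals and generating functions of Hurwitz numbers.

Orlov [2] found that for special ${\bf t}^*$ the series is also a soliton tau function of a dual hierarchy, whose times enter through $T$. Up to the rescaling $t^*_m\to c^mt^*_m$ and the inversion of $q$, his four families are

$$t_m^*=\frac{a\,b^{m-1}}{m},\qquad\qquad t_m^*=\frac{a^m-b^m}{m(1-q^m)}.\tag{2}$$

Here $b=0$ is allowed. Throughout the paper, $q\neq0$ is not a root of unity. The $N$-fold dilation of ${\bf t}^*$ has $t^*_m$ in place $Nm$ and zeros elsewhere. For dilations of (2), Orlov obtained an $N$-component dual hierarchy. He noted that he could not treat any other specialization.

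A BKP version was given in [3], and a $q$-family was applied to Hurwitz numbers in [4]. The summary [5] states that (1) is a KP tau function in the Casimir couplings for ${\bf t}^*=(1,0,\dots)$, but not for general ${\bf t}^*$. For Schur measures, Okounkov [6, §2.2.4] observed that a rational logarithmic derivative of the symbol makes the correlation kernel integrable. Our Lemma 2 is his computation, applied to hook Schur functions, together with its $q$-analogue; see [7] for a $q$-deformed kernel. The use of rank conditions to construct scalar and matrix KP solutions is known from [8], [9]. A classification similar in spirit to our Proposition 2, for multiplicative measures on the Young graph, is due to Rozhkovskaya [10].

This paper determines all ${\bf t}^*$ for which a dual soliton representation exists (Theorem 1). The main new step is necessity, where the spectral parameters are not assumed to form a progression of any kind. We then bound the number of components from below (Theorem 2). Finally, we show that neither theorem of [2] extends to any further ${\bf t}^*$ in its original form (Theorem 3), so the passage to matrix hierarchies is needed.

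We begin with the notation and the standard facts which we use.

**Soliton theory.** A *lattice* is any sequence $z=(z_m)_{m\in\mathbb Z}$ of distinct nonzero complex numbers. For $i,j\ge0$ we write

$$x_i=z_i,\qquad y_j=z_{-j-1}.$$

The $p$-component Toda lattice (TL) hierarchy [11], [12] has one set of times for each colour $\mu=1,\dots,p$. Put

$$\xi^{(\mu)}(z)=\tilde n^{(\mu)}\log z+\sum_{k\ge1}\bigl(\tilde t^{(\mu)}_kz^k-\tilde t^{*(\mu)}_kz^{-k}\bigr),\qquad X_i^\mu=e^{\xi^{(\mu)}(x_i)},\quad Y_j^\mu=e^{-\xi^{(\mu)}(y_j)}.$$

As in [2], the soliton solutions correspond to the fermionic operators $\exp\sum a_{ij}^{\mu\nu}\psi^{(\mu)}(x_i)\psi^{*(\nu)}(y_j)$. By Wick's rule and the Cauchy–Binet formula, the tau function, divided by the vacuum one, is

$$\tau^{sol}=\det(1+M),\qquad M_{(i,\mu),(k,\nu)}=\sum_{j\ge0}\frac{X_i^\mu\,a_{ij}^{\mu\nu}\,Y_j^\nu}{x_k-y_j}.\tag{3}$$

In [2] the amplitudes are hook Schur functions of ${\bf t}$. We allow $a_{ij}=(a^{\mu\nu}_{ij})$ to be any $p\times p$ matrix of polynomials in ${\bf t}$, homogeneous of weight $i+j+1$, where $t_m$ has weight $m$. All identities are identities of formal series in ${\bf t}$. At each weight only finitely many solitons contribute.

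The $p\times p$ *matrix* KP and TL hierarchies are obtained by identifying the $p$ sets of times (see [13] for KP). In that case we drop the colour from $\xi$, $X_i$, $Y_j$.

Distinct monomials in the $X$'s and $Y$'s are exponentials of distinct linear forms in the times, by the Vandermonde determinant. So the $X$'s and $Y$'s may be treated as independent variables.

**Hook Schur functions.** Let

$$\gamma(w)=e^{\sum t_m^*w^m}=\sum h_kw^k,\qquad \frac1{\gamma(w)}=\sum g_kw^k,\qquad A_{ij}=(-1)^js_{(i|j)}({\bf t}^*),$$

with $h_k=g_k=0$ for $k<0$. By [14, I.3, Example 9], $A_{ij}=\sum_{k=0}^jg_kh_{i+j+1-k}$. Equivalently,

$$\sum_{i,j\ge0}A_{ij}w_1^iw_2^j=\frac{\gamma(w_1)/\gamma(w_2)-1}{w_1-w_2}.\tag{4}$$

It follows that

$$A_{i0}=h_{i+1},\qquad A_{0j}=-g_{j+1},\qquad A_{i+1,j}=A_{i,j+1}+A_{i0}A_{0j}.\tag{5}$$

We put $B_{ij}=(-1)^js_{(i|j)}({\bf t})$. By (4), the part of $B_{ij}$ linear in ${\bf t}$ is $t_{i+j+1}$.

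## 2. The tau function $\tau({\bf t},T,{\bf t}^*)$ as a soliton tau function of a dual matrix hierarchy

We set

$$T_m=-\xi(z_m).\tag{6}$$

For $\lambda=(\alpha|\beta)$ in Frobenius notation, the exponential in (1) becomes $\prod_kX_{\alpha_k}Y_{\beta_k}$. Giambelli's formula $s_{(\alpha|\beta)}=\det s_{(\alpha_k|\beta_l)}$ and the Cauchy–Binet formula give

$$\tau({\bf t},T,{\bf t}^*)=\det(1+M^0),\qquad M^0_{ik}=\sum_jX_iB_{ij}Y_jA_{kj}.\tag{7}$$

**Definition.** The set ${\bf t}^*$ is *$p$-dual on the lattice $z$* if, under (6), series (1) equals a $p\times p$ matrix soliton tau function (3).

Consider the infinite matrix

$$R_{ij}=(x_i-y_j)A_{ij}.$$

**Lemma 1.** *The set ${\bf t}^*$ is $p$-dual on $z$ if and only if $\operatorname{rank}R\le p$. If $R_{ij}=\sum_{\mu=1}^pu_i^\mu v_j^\mu$, one can take*

$$a_{ij}^{\mu\nu}=B_{ij}\,u_i^\mu v_j^\nu.\tag{8}$$

*Proof.* With amplitudes (8) we have $M=M_1M_2$, where

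$$(M_1)_{(i,\mu),i'}=\delta_{ii'}u_i^\mu,\qquad (M_2)_{i,(k,\nu)}=\sum_j\frac{X_iB_{ij}Y_jv_j^\nu}{x_k-y_j}.$$

Since $M_2M_1=M^0$, determinants (3) and (7) agree.

Conversely, suppose that they agree for some amplitudes. The terms of degree two in the $X$'s of their logarithms give $\operatorname{tr}M^2=\operatorname{tr}(M^0)^2$, that is,

$$\sum_{i,j,k,l}X_iX_kY_jY_l\left(\frac{\operatorname{tr}(a_{ij}a_{kl})}{(x_k-y_j)(x_i-y_l)}-B_{ij}B_{kl}A_{kj}A_{il}\right)=0.$$

By homogeneity, the linear part of $a_{ij}$ is $\kappa_{ij}t_{i+j+1}$ with a constant matrix $\kappa_{ij}$. The monomial $X_iX_kY_jY_l\,t_{i+j+1}t_{k+l+1}$ determines the unordered pair $\{(i,j),(k,l)\}$, and the summand is symmetric in this pair. Taking the coefficient of this monomial, we get

$$\operatorname{tr}(\kappa_{ij}\kappa_{kl})=R_{il}R_{kj}.$$

View both sides as matrices with rows $(i,j)$ and columns $(k,l)$. The left side has rank at most $p^2$. The right side is $R\otimes R^{\mathsf T}$ with permuted columns, so its rank is $(\operatorname{rank}R)^2$. ∎

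Now put

$$f(w)=\frac{w\gamma'(w)}{\gamma(w)}=\sum_{m\ge1}mt_m^*w^m,\qquad F_q(w)=\frac{\gamma(qw)}{\gamma(w)}.$$

The degree of a rational function is the number of its poles on the sphere, counted with multiplicity.

**Lemma 2.** *If $f$ is rational and $z_m=m+\frac12$, then $\operatorname{rank}R=\deg f$. If $F_q$ is rational and $z_m=q^m$, then $\operatorname{rank}R=\deg F_q$.*

*Proof.* In the first case, apply $w_1\partial_{w_1}+w_2\partial_{w_2}+1$ to (4). This gives

$$\sum R_{ij}w_1^iw_2^j=\frac{\gamma(w_1)}{\gamma(w_2)}\cdot\frac{f(w_1)-f(w_2)}{w_1-w_2}.\tag{9}$$

In the second case, evaluate (4) at $(qw_1,w_2)$ and subtract $q^{-1}$ times its value at $(w_1,w_2/q)$. This gives

$$\sum R_{ij}w_1^iw_2^j=\frac{\gamma(w_1)}{\gamma(w_2)}\cdot\frac{F_q(w_1)-F_q(w_2/q)}{qw_1-w_2}.\tag{10}$$

The factors $\gamma(w_1)$ and $1/\gamma(w_2)$ act by invertible triangular matrices. Up to rescaling of columns, the remaining factor generates the Hankel matrix of the Taylor coefficients of $f$, or of $F_q$. By Kronecker's theorem, the rank of this matrix is the degree of the function. ∎

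The following converse is proved in Appendix A.

**Proposition 1.** *Suppose that $\operatorname{rank}R\le p<\infty$ for some lattice.*

*(a) Either $f$ is rational, or $F_q$ is rational for some $q$.*

*(b) If $f$ is rational, then $p\ge\deg f-d_0$, where $d_0$ is the number of simple poles of $\gamma'/\gamma$ in $\mathbb C$ with integer residue.*

Lemmas 1 and 2 and Proposition 1 give the next two theorems.

**Theorem 1.** *The set ${\bf t}^*$ is $p$-dual for some $p$ and some lattice if and only if one of the following holds.*

*(A) The series $f(w)=\sum mt_m^*w^m$ is rational. Then ${\bf t}^*$ is $p$-dual on $z_m=m+\frac12$ exactly when $p\ge\deg f$.*

*(B) For some $q$ the series $F_q$ is rational; that is, $t^*_m$ is a finite sum*

$$t_m^*=\sum_\mu\frac{a_\mu^m-b_\mu^m}{m(1-q^m)},\qquad F_q(w)=\prod_\mu\frac{1-a_\mu w}{1-b_\mu w}.$$

*Then ${\bf t}^*$ is $p$-dual on $z_m=q^m$ exactly when $p\ge\deg F_q$.*

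*The amplitudes are given by (8), with $u_i^\mu,v_j^\mu$ read off from (9) or (10).*

**Theorem 2.** *Let $f\ne0$ be rational, and let $p_{\min}$ be the least $p$ for which ${\bf t}^*$ is $p$-dual on some lattice. Then*

$$\deg f-d_0\le p_{\min}\le\deg f.$$

*In particular, $p_{\min}=d$ for ${\bf t}^*=(t^*_1,\dots,t^*_d,0,0,\dots)$ with $t_d^*\neq0$.*

**Remark 1.** Families (2) are the cases $\deg f\le1$ and $\deg F_q\le1$. An example with no duality is $t_m^*=1/m!$. Here $f=we^w$ is not rational, and every $F_q$ is a nonconstant entire function without zeros.

**Remark 2.** Adding constants to (6), as in [2], only rescales $X_i$ and $Y_j$. This can be absorbed into the amplitudes.

**Remark 3.** We do not determine $p_{\min}$ in general when $d_0>0$, or in case (B). Theorem 3 decides in all cases whether $p_{\min}=1$.

**The scalar and the coloured dualities.** For $p=1$ the soliton form need not be assumed. It is enough to require the first Hirota equation in the dual times,

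$$(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0.\tag{11}$$

In Theorem 2 of [2], all $p$ sets of times remain independent. We say that ${\bf t}^*$ has a *coloured duality* if there are a lattice and a colouring $c:\mathbb Z\to\{1,\dots,p\}$ such that, for $T_m=-\xi^{(c(m))}(z_m)$, series (1) equals (3) identically in all the times. Row $i$ has colour $c(i)$, and column $j$ has colour $c(-j-1)$.

**Lemma 3.** *(a) Under (6), series (1) satisfies (11) if and only if $\operatorname{rank}R\le1$.*

*(b) A lattice and a colouring give a coloured duality if and only if $R$ is block diagonal with respect to the colours, with blocks of rank at most one.*

*Proof.* (a) Sufficiency follows from Lemma 1. For necessity, take two exponentials whose exponents differ by $\sum_n\tilde t_n(a^n+b^n-c^n-d^n)$. On this pair the operator in (11) acts as multiplication by $12(a-c)(a-d)(b-c)(b-d)$.

Let $i\ne k$ and $j\neq l$, and consider the coefficient of $X_iX_kY_jY_l\,t_{i+j+1}t_{k+l+1}$ in (11). Only the pairs $(1,X_iX_kY_jY_l)$ and $(X_iY_j,X_kY_l)$ contribute, each in both orders. The coefficient is $24(x_i-y_j)(x_k-y_l)$ times

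$$(A_{ij}A_{kl}-A_{il}A_{kj})(x_i-y_l)(x_k-y_j)+A_{ij}A_{kl}(x_i-x_k)(y_j-y_l).$$

The last expression equals $R_{ij}R_{kl}-R_{il}R_{kj}$.

(b) For sufficiency, use (8) with $u_i$ and $v_j$ proportional to the coordinate vectors of their colours. The factorization in Lemma 1 then works for independent times.

For necessity, note that $\operatorname{tr}M$ contains only monomials $X_i^\mu Y_j^\mu$. The corresponding part of (1) is $\sum X_i^{c(i)}Y_j^{c(-j-1)}B_{ij}A_{ij}$. Hence $A_{ij}=0$ when the colours differ. Next fix $\mu$, and set to zero all variables except those $X_i^\mu,Y_j^\mu$ whose indices have colour $\mu$. The proof of Lemma 1 with $p=1$ shows that this block of $R$ has rank at most one. ∎

**Proposition 2.** *The matrix $R$ is block diagonal with blocks of rank at most one, for some lattice and colouring, if and only if ${\bf t}^*$ is an $N$-fold dilation of a member of (2) for some $N\ge1$. One can achieve $\operatorname{rank}R\le1$ if and only if ${\bf t}^*$ belongs to (2).*

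The proof is in Appendix B. Together with Lemma 3, it gives

**Theorem 3.** *(A) Series (1) satisfies (11) for some lattice if and only if ${\bf t}^*$ belongs to (2).*

*(B) The set ${\bf t}^*$ has a coloured duality if and only if it is a dilation of a member of (2).*

**Remark 4.** Lemmas 1 and 3 use only Giambelli's formula for $s_\lambda({\bf t}^*)$. They remain valid when $s_\lambda({\bf t}^*)$ is replaced by the Plücker coordinates $\pi_\lambda$ of any KP tau function with $\pi_\emptyset=1$. This gives a rank criterion, though not an explicit list, for the general Takasaki series mentioned in [2].

## 3. Matrix models as matrix soliton solutions

Let $r_\lambda(n)=\prod_{(i,j)\in\lambda}r(n+j-i)$, and consider

$$Z=\sum_\lambda r_\lambda(n)\,e^{\sum_k\tilde t_kC_k(\lambda)}s_\lambda({\bf t})s_\lambda({\bf t}^*),\qquad C_k(\lambda)=\sum_i\Bigl[(\lambda_i-i+\tfrac12)^k-(-i+\tfrac12)^k\Bigr].\tag{12}$$

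At $\tilde{\bf t}=0$, suitable choices of $r$ give the perturbation series of the two-matrix model and of the normal matrix model with axially symmetric interaction [2, §3]. The second potential of these models is $V_2=\log\gamma$. For $r=1$, series (12) is, up to normalization, the generating function of double Hurwitz numbers with completed cycles [15].

The factor $r_\lambda(n)$ multiplies $u_i$ by $r(n)\cdots r(n+i)$ and $v_j$ by $r(n-1)\cdots r(n-j)$. By Theorem 1(A), $Z$ is therefore a matrix KP soliton tau function in $\tilde{\bf t}$ whenever $V_2'$ is rational.

### 3.1. Polynomial potentials

For $V_2=\sum_{m=1}^pt^*_mw^m$, formula (9) gives

$$u_i^\mu=h_{i-\mu+1},\qquad v_j^\mu=\sum_{m=\mu}^pmt_m^*\,g_{j+\mu-m},\qquad\mu=1,\dots,p.$$

Among polynomial potentials, [2] covers only monomials. If $t_p^*\ne0$ and $r$ has no integer zeros, Theorem 2 shows that $p$ components are needed.

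### 3.2. Determinantal insertions

For $e^{\operatorname{Tr}V_2(M_2)}=\prod_{\mu=1}^p\det(1-b_\mu M_2)^{-a_\mu}$, formula (9) gives

$$\sum_iu_i^\mu w^i=\frac{\gamma(w)}{1-b_\mu w},\qquad\sum_jv_j^\mu w^j=\frac{a_\mu b_\mu}{\gamma(w)(1-b_\mu w)}.$$

When the $a_\mu$ are positive integers, $s_\lambda({\bf t}^*)$ is the Schur function of a matrix with eigenvalues $b_\mu$ of multiplicities $a_\mu$. So this case includes the hypergeometric functions of two matrix arguments associated with Schur polynomials.

## Appendix A. Proof of Proposition 1

If $\gamma$ is rational, then $f$ is rational and $\deg f=d_0$, so there is nothing to prove. We assume that $\gamma$ is not rational.

We construct an algebraic curve with an automorphism of infinite order. Genus zero gives the two cases of the proposition, and genus one is then excluded. Recovering a curve from a commutative algebra which preserves a subspace is the idea of the Krichever correspondence [16]. Here the subspace is preserved only up to finite dimension, as in Tate's theory of residues [17].

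**Step 1. The curve.** Let $\mathcal R$ be the ring of complex sequences indexed by $i\ge0$, with pointwise operations, modulo sequences of finite support. The shift $(\sigma\varphi)_i=\varphi_{i+1}$ is an automorphism of $\mathcal R$. We regard $x=(x_i)$, $h=(h_i)$ and the columns $A_j=(A_{ij})_i$ as elements of $\mathcal R$. Let $U\subset\mathcal R$ be spanned by the columns of $R$, so $\dim U\le p$. By the definition of $R$ and by (4), (5),

$$(x-y_j)A_j\in U,\qquad\sigma A_j=A_{j+1}-g_{j+1}A_0,\qquad\sigma^nh=\sum_{j\ge0}h_{n-1-j}A_j\quad(n\ge1).\tag{13}$$

Let $V$ be the $\mathbb C$-span of the $A_j$, which is also the span of the $\sigma^nh$, $n\geq1$. Since $\gamma$ is not rational, both families are linearly independent. Since the $x_i$ are distinct, every nonzero polynomial in $x$ is invertible in $\mathcal R$. Thus $\mathcal R$ is a $\mathbb C(x)$-algebra, and $V\subset\mathbb C(x)U$. Define

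$$K=\{\varphi\in\mathcal R:\ \dim_{\mathbb C}(\varphi V+V)/V<\infty\}.$$

This is a subalgebra, and $\sigma K=K$ because $\sigma V$ has codimension one in $V$. By (13), $x\in K$. For $c\in\mathbb C$ and $y_j\neq c$ we have $(x-c)^{-1}A_j\in\mathbb CA_j+(x-c)^{-1}U$. Hence $\mathbb C(x)\subset K$.

Call a subspace of $\mathcal R$ *large* if it contains a subspace of finite codimension in $V$. The intersection of two large subspaces is large, and $\mathbb C(x)U$ is large. So there is a smallest large $\mathbb C(x)$-subspace $\mathcal M$, and

$$0<\dim_{\mathbb C(x)}\mathcal M\le p.\tag{14}$$

For $\varphi\in K$, the $\mathbb C(x)$-subspace $\{v:\varphi v\in\mathcal M\}$ is large, so it contains $\mathcal M$. Therefore $\mathcal M$ is the smallest large $K$-submodule of $\mathcal R$. This description is invariant under $\sigma$, so $\sigma\mathcal M=\mathcal M$.

Choose sequences representing a $\mathbb C(x)$-basis of $\mathcal M$, and let $I$ be the union of their supports. The set $I$ is infinite. Since $\sigma^{-1}\mathcal M=\mathcal M$, we have $i+1\in I$ for all large $i\in I$. So $I$ contains all large integers, and $K$ acts faithfully on $\mathcal M$.

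It follows that $K$ is a finite-dimensional reduced $\mathbb C(x)$-algebra. It is thus the ring of rational functions on a smooth projective curve $C$, possibly disconnected. There is an automorphism $\rho$ of $C$ with $\sigma\varphi=\varphi\circ\rho$.

**Step 2. An orbit on the curve.** Let $O$ be the integral closure of $\mathbb C[x]$ in $K$. It is the ring of functions regular where $x\ne\infty$, and it has finitely many generators $e_l$ as a $\mathbb C[x]$-module. Choose a finite-dimensional $\mathbb C$-subspace $E\subset KV$ which contains $U$ and $A_0$ and satisfies $e_lV\subset V+E$ for all $l$. Put $\Lambda=OE$. Then $\Lambda+V$ is an $O$-module, and $\mathbb C(x)\Lambda=KV$.

The module $\Lambda$ is finitely generated and torsion-free over $\mathbb C[x]$, hence free. If $A_j\in\Lambda$, the relation $(x-y_j)A_j\in U$ bounds the degrees of the coordinates of $A_j$ independently of $j$. As the $A_j$ are linearly independent, this happens for only finitely many $j$.

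The nonzero classes $\bar A_j\in(\Lambda+V)/\Lambda$ are eigenvectors of $x$ with the distinct eigenvalues $y_j$. So they form a basis, and each is an eigenvector of the commutative algebra $O$. For large $j$ this defines a point $Q_j\in C$ by

$$\varphi\bar A_j=\varphi(Q_j)\bar A_j\quad(\varphi\in O),\qquad x(Q_j)=y_j.$$

We claim that $\rho(Q_{j+1})=Q_j$ for large $j$. Since $\sigma E\subset KV$, there is a nonzero $\delta\in\mathbb C[x]$ with $\sigma O\subset O[\delta^{-1}]$ and $\sigma\Lambda\subset\Lambda[\delta^{-1}]$. Let $\varphi\in O$ vanish at $Q_j$, so that $\varphi A_j\in\Lambda$. Apply $\sigma$, and use (13) and $A_0\in\Lambda$. For large $k$ we get

$$\delta^k\sigma\varphi\in O,\qquad(\delta^k\sigma\varphi)A_{j+1}\in\Lambda.$$

If $\delta(y_{j+1})\neq0$, this means that $\varphi$ vanishes at $\rho(Q_{j+1})$. As $\varphi$ is any element of the ideal of $Q_j$, the claim follows.

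Hence the points $P_m=\rho^{m+j+1}(Q_j)$, $m\in\mathbb Z$, do not depend on the choice of large $j$. They form an orbit of $\rho$. They are distinct, since the $Q_j$ are distinct.

The next lemma turns a relation valid for large indices into one valid for all integers.

**Lemma 4.** *Let $\varphi_k\in K$ and $\sum_{k=1}^n\varphi_k\sigma^kh=0$ in $\mathcal R$. Then*

$$\sum_{k=1}^n\varphi_k(P_m)h_{m+k}=0$$

*for every $m\in\mathbb Z$ such that all $\varphi_k$ are regular at $P_m$.*

*Proof.* Take $j$ large and apply $\sigma^{m+j+1}$ to the relation. The new coefficients are regular at $Q_j$, with values $\varphi_k(P_m)$. Multiply by an element of $O$ which equals $1$ at $Q_j$ and brings all the coefficients into $O$. Then take the coefficient of $\bar A_j$ in $(\Lambda+V)/\Lambda$. By (13), this coefficient in $\sigma^{k+m+j+1}h$ is $h_{m+k}$. ∎

Note that $h_{m+k}$ is the coefficient of $w^m$ in $w^{-k}\gamma$.

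Let $C_0$ be the component containing $P_0$. Let $C'$ be the union of the components which meet the orbit, and let $N$ be their number. The map $\rho$ permutes them cyclically, and $\rho^N$ has infinite order on $C_0$. So $C_0$ has genus zero or one.

**Step 3. Genus zero.** In a suitable coordinate, $\rho^N$ is a translation or a multiplication by a number which is not a root of unity. The point $P_0$ is not fixed. Normalize the coordinate at $P_0$ and transport it to the other components by $\rho$, with the appropriate additive or multiplicative constants. We obtain $\zeta\in K$, a coordinate on each component of $C'$, such that

$$\zeta(P_m)=m\ \text{ for all } m,\qquad\text{or}\qquad\zeta(P_m)=q^m\ \text{ for all } m.$$

Since $\zeta\in K$ and $\dim V=\infty$, some nonzero element of $V$ is mapped by $\zeta$ into $V$. That is, $\zeta\,\pi_1(\sigma)h=\pi_2(\sigma)h$ for polynomials $\pi_1\neq0$ and $\pi_2$ without constant terms. Put $\Phi=\pi_1(w^{-1})\gamma$. Lemma 4 gives, respectively,

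$$w\Phi'(w)=\pi_2(w^{-1})\gamma(w)\qquad\text{or}\qquad\Phi(qw)=\pi_2(w^{-1})\gamma(w).$$

In the first case $f$ is rational. In the second case $F_q$ is rational.

**Step 4. Genus one is impossible.** Suppose that $C_0$ has genus one. For a Zariski open set $\Omega\subset C'$, let $\mathcal S(\Omega)$ be the space of families $(c_m)$, indexed by the $m$ with $P_m\in\Omega$, which vanish for $m\ll0$. A function $\varphi$ multiplies $c_m$ by $\varphi(P_m)$. This defines a quasi-coherent sheaf $\mathcal S$ with $H^0(\mathcal S)=\mathbb C((w))$. The shift $(Sc)_m=c_{m+1}$ takes a subsheaf $\mathcal G$ to a subsheaf $S\mathcal G\cong\rho^*\mathcal G$. On global sections, $S$ is multiplication by $w^{-1}$.

Call a coherent subsheaf $\mathcal G\subset\mathcal S$ *thin* if $(\mathcal G+S\mathcal G)/\mathcal G$ has length at most one. Call a line bundle $L$ on $C'$ *invariant* if it has degree zero on each component and $\rho^*L\cong L$. Having infinite order, $\rho^N$ is a translation of $C_0$. So every line bundle of degree zero on $C_0$ extends to an invariant one.

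**Lemma 5.** *If $\mathcal G$ is thin and $H^1(\mathcal G\otimes L)=0$ for all invariant $L$, then $\mathcal G$ is a torsion sheaf.*

*Proof.* Put $\mathcal G'=\mathcal G\cap S\mathcal G$. It has colength at most one in $S\mathcal G$. Hence $\operatorname{rank}S\mathcal G\le\operatorname{rank}\mathcal G$ on each component. As the components are permuted cyclically, all these ranks are equal. The Euler characteristics $\chi(S\mathcal G)$ and $\chi(\mathcal G)$ are equal, so $\mathcal G'$ also has colength at most one in $\mathcal G$. It is thin, because $\mathcal G'+S\mathcal G'\subset S\mathcal G$.

We use induction on $d=\chi(\mathcal G)=\dim H^0(\mathcal G\otimes L)$.

Let $d>0$. Trivialize the fibres $L_{P_m}$ compatibly with an isomorphism $\rho^*L\cong L$. Then $H=H^0(\mathcal G\otimes L)$ is a $d$-dimensional subspace of $\mathbb C((w))$, and

$$H^0(\mathcal G'\otimes L)=H\cap w^{-1}H.$$

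Multiplication by $w$ preserves no nonzero finite-dimensional subspace. Therefore

$$\dim H^0(\mathcal G'\otimes L)\le d-1\le\chi(\mathcal G').$$

It follows that $\chi(\mathcal G')=d-1$ and $H^1(\mathcal G'\otimes L)=0$. By induction $\mathcal G'$ is torsion, and so is $\mathcal G$.

Let $d=0$. Then all degree zero twists of $\mathcal G|_{C_0}$ have zero cohomology. In particular, this sheaf is a vector bundle of degree zero. If it is nonzero, it has an indecomposable summand of nonnegative degree. A bundle of positive degree has a nonzero section by Riemann–Roch. An indecomposable bundle of degree zero has a nonzero section after a twist of degree zero, by Atiyah's theorem [18, Theorem 5]. Both cases are impossible. So the rank of $\mathcal G$ is zero on $C_0$, and hence on every component. ∎

Let $\mathcal G_n\subset\mathcal S$ be generated by the sections $w^{-1}\gamma,\dots,w^{-n}\gamma$. Then $\mathcal G_{n+1}=\mathcal G_n+S\mathcal G_n$. We claim that

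$$\text{the ranks of the }\mathcal G_n\text{ are bounded, and }\operatorname{length}(\mathcal G_{n+1}/\mathcal G_n)\le1\text{ for infinitely many }n.\tag{15}$$

To see this, regard the finitely generated $K$-module $KV$ as a sheaf of rational sections on $C$. Let $\mathcal E_n$ be its coherent subsheaf generated by $\sigma h,\dots,\sigma^nh$, or equivalently by $A_0,\dots,A_{n-1}$. Let $\mathcal F$ be the subsheaf generated by $E$.

Where $x\neq\infty$, the quotient $(\mathcal E_n+\mathcal F)/\mathcal F$ is spanned over $\mathbb C$ by $\bar A_0,\dots,\bar A_{n-1}$. At the poles of $x$ it vanishes, since $A_j\in(x-y_j)^{-1}U$. So its length is at most $n$. For some $n_0$ the sheaf $\mathcal E_{n_0}$ has full rank, and then $\operatorname{length}(\mathcal E_n/\mathcal E_{n_0})\le n+\mathrm{const}$ for $n\ge n_0$. Thus (15) holds for the $\mathcal E_n$. By Lemma 4, the rule $\sigma^kh\mapsto w^{-k}\gamma$ defines surjections $\mathcal E_n|_{C'}\to\mathcal G_n$ compatible with the inclusions. This proves (15).

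Let $\mathcal G_n^0$ be the common kernel of all homomorphisms $\mathcal G_n\to\mathcal O_{C'}$. On a connected projective curve, a nonzero homomorphism from a globally generated sheaf to $\mathcal O$ splits. So on each component

$$\mathcal G_n\cong\mathcal G_n^0\oplus\mathcal O^{\oplus k},$$

where $\mathcal G_n^0$ is globally generated and has no nonzero homomorphism to $\mathcal O$. It has none to any other line bundle of degree zero either, since such a bundle has no nonzero sections. By Serre duality, $H^1(\mathcal G_n^0\otimes L)=0$ for all invariant $L$.

The absence of homomorphisms to $\mathcal O$ also gives $\mathcal G_n^0+S\mathcal G_n^0\subset\mathcal G^0_{n+1}$. For large $n$ the ranks of $\mathcal G_n^0$ do not depend on $n$. Then $(\mathcal G_{n+1}^0\cap\mathcal G_n)/\mathcal G_n^0$ is a torsion subsheaf of a trivial bundle, so it is zero. Thus $\mathcal G^0_{n+1}/\mathcal G^0_n$ embeds in $\mathcal G_{n+1}/\mathcal G_n$. By (15), $\mathcal G_n^0$ is thin for infinitely many $n$, and by Lemma 5 it is then torsion.

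The dimensions of $H^0(\mathcal G_n/\mathcal G_n^0)$ are bounded, because these sheaves are trivial bundles of bounded rank on each component. So for a suitable large $n$, a nontrivial linear combination of $w^{-1}\gamma,\dots,w^{-n}\gamma$ is a section of a coherent torsion sheaf. It is supported at finitely many $P_m$, so it is a Laurent polynomial. Then $\gamma$ is rational, contrary to our assumption. This proves part (a).

**Step 5. The lower bound.** Let $f$ be rational. Let $\Sigma\subset\mathbb C^*$ be the set of poles of $\gamma'/\gamma$, other than the simple poles with integer residue. Let $k_\alpha$ be the order of the pole $\alpha\in\Sigma$, and let $k_\infty\ge0$ be the order of the pole of $f$ at infinity. Then

$$\deg f-d_0=k_\infty+\sum_{\alpha\in\Sigma}k_\alpha.$$

No $F_q$ is rational. Otherwise the identity $f(qw)-f(w)=wF_q'/F_q$ would give $k_\infty=0$ and $q\Sigma=\Sigma$. Then $\Sigma$ would be empty and $\gamma$ would be rational. So $\zeta(P_m)=m$ in Step 3.

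Choose a nonzero element $\pi(\sigma)h\in V\cap\mathcal M$. All its shifts lie in $\mathcal M$. Let $\varepsilon\in K$ be the idempotent of $C'$. Since $\zeta$ generates the function field of each component of $C'$, (14) gives $\dim_{\mathbb C(\zeta)}\varepsilon\mathcal M\le p$. Hence

$$\sum_{k=0}^p\varepsilon\,c_k(\zeta)\,\sigma^k\pi(\sigma)h=0$$

for some polynomials $c_k$, not all zero. Put $\Phi=\pi(w^{-1})\gamma$ and $D=w\,d/dw$. Lemma 4 gives $\sum_kc_k(D)w^{-k}\Phi=0$. After multiplication by $w^p$, this reads

$$\sum_{l=0}^nb_l(w)\,\frac{D^l\Phi}{\Phi}=0,\qquad b_l\in\mathbb C[w],\quad\deg b_l\le p,\quad b_n\ne0.$$

At $\alpha\in\Sigma$, the rational function $D^l\Phi/\Phi$ has a pole of order exactly $lk_\alpha$. Indeed, for $k_\alpha\ge2$ its leading term is that of $f^l$. For $k_\alpha=1$ its leading coefficient is $\alpha^le(e-1)\cdots(e-l+1)$, where $e\notin\mathbb Z$ is the residue of $\Phi'/\Phi$. So $b_n$ vanishes at $\alpha$ to order at least $k_\alpha$.

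If $k_\infty>0$, then $D^l\Phi/\Phi$ has a pole of order exactly $lk_\infty$ at infinity, which forces $\deg b_n\le p-k_\infty$. This bound is also true if $k_\infty=0$. Thus $\sum k_\alpha\le p-k_\infty$, which is part (b). ∎

## Appendix B. Proof of Proposition 2

The $N$-fold dilation replaces a series $G(w)$ by $\gamma(w)=G(w^N)$. By (4), the only entries of $A$ which can then be nonzero are

$$A_{Ni+r,\;Nj+N-1-r}=A_{ij}(G),\qquad0\le r<N.\tag{16}$$

If $G$ belongs to (2), Lemma 2 provides a lattice $z^G$ on which the rank is at most one. Colour $m$ by its residue modulo $N$, and take $z_{Nk+r}=z^G_k+\epsilon_r$ with generic constants $\epsilon_r$. This proves sufficiency in both statements. For necessity we may assume that $\gamma\neq1$.

**Step 1. Reduction to one block.** Let $J(i)$ be the support of row $i$ of $A$. By hypothesis, any two of these sets are equal or disjoint. By (5), if $0\notin J(i)$, then $J(i+1)=J(i)-1$.

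Let $N$ be the least index with $t_N^*\ne0$. The set $J(0)=\{j:g_{j+1}\ne0\}$ has least element $N-1$. So the first $N$ rows have the supports $J+N-1,\dots,J+1,J$, where

$$J=\{n-N:\ n\ge1,\ g_n\neq0\}\ni0.$$

These supports are distinct, hence disjoint. So all nonzero elements of $J$ are at least $N$. Also, every nonempty $J(i)$ is a translate of $J$: after $\min J(i)$ steps it becomes a support containing $0$, and this support must be $J$.

Apply (5) with $i=N-1$. It shows that the set $J'=J(N)+1$ contains the symmetric difference of $J\setminus\{0\}$ and $J+N$, and is contained in their union. So $J'$ is empty, or $J'=J+k$ with $k\ge N$.

Suppose that $k>N$. Then $J(N)$ and $J(0)$ are distinct, so $J'$ and $J+N$ are disjoint. This forces both sets to lie in $J\setminus\{0\}$. Hence $k,N\in J$, and $k+N$ lies in both $J'$ and $J+N$, a contradiction.

Therefore $J'\subset J+N$, and so $J\setminus\{0\}\subset J+N$. This means that $J$ is an initial segment of $\{0,N,2N,\dots\}$, possibly all of it. In particular, $\gamma=G(w^N)$ for some series $G$.

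Consider the copy of $A(G)$ in (16) with $r=N-1$. Its columns with $Nj\in J$ have the colour of row $N-1$. If there are other columns, then $1/G$ is a polynomial of degree $|J|$, and these columns vanish by (4). So all nonzero entries of this copy lie in one block. Thus $G$ satisfies the rank one condition on a sublattice of $z$.

If $R$ itself has rank one, then $N=1$, since the first $N$ rows have disjoint nonempty supports. So for both statements it remains to treat the case of rank one.

**Step 2. Rank one.** Let $A_{ij}=u_iv_j/(x_i-y_j)$. By Step 1, $u_0v_0\ne0$, and $J=\{j:v_j\ne0\}$ is an initial segment of $\{0,1,2,\dots\}$.

The substitution $\gamma\to1/\gamma$ replaces $A$ by $-A^{\mathsf T}$ and preserves families (2). So $\{i:u_i\ne0\}$ is also an initial segment. The series $\gamma$ and $1/\gamma$ are not both polynomials. We may therefore assume that all $u_i$, and hence all $h_n$ with $n\ge0$, are nonzero.

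Suppose first that $|J|\le2$. Then $1/\gamma=(1-a_1w)(1-a_2w)$ with $a_1\neq0$. If $a_2=0$ or $a_2=a_1$, we are in the first family of (2). Otherwise put $q=a_2/a_1$. Since $h_n=a_1^n(1-q^{n+1})/(1-q)$ never vanishes, $q$ is not a root of unity. This is the second family, with $a=a_1$ and $b=a_1q^2$.

Now let $v_0v_1v_2\ne0$. For $j=0,1,2$, recurrence (5) becomes

$$\frac{u_{i+1}}{u_i}\cdot\frac{x_i-y_0}{x_{i+1}-y_j}=\theta_j(x_i),\qquad\theta_j(x)=\frac{v_{j+1}}{v_j}\cdot\frac{x-y_0}{x-y_{j+1}}+\frac{u_0v_0}{x_0-y_j}.\tag{17}$$

Define rational functions $\alpha,\beta$ by

$$1/\theta_j=\alpha-y_j\beta\qquad(j=0,1).\tag{18}$$

By (17), $\beta(x_i)\ne0$ and $\alpha(x_i)=x_{i+1}\beta(x_i)$. Also, (18) holds for $j=2$ at every $x_i$, and hence identically.

The functions $1/\theta_0$ and $1/\theta_1$ have degree one. The function $1/\theta_2$ has degree at most one, and it is their linear combination with two nonzero coefficients. So $1/\theta_0$ and $1/\theta_1$ have the same pole. Therefore $\rho=\alpha/\beta$ is a Möbius transformation, and $\rho(x_i)=x_{i+1}$.

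Evaluating (18) at $y_0$ gives $\rho(y_0)=x_0$. At $y_1$ the function $1/\theta_0$ vanishes, while $1/\theta_1$ is finite and nonzero. This gives $\rho(y_1)=y_0$.

By (5) and (17), $h_{i+2}/h_{i+1}=\theta_0(x_i)$ and $h_1/h_0=\theta_0(y_0)$. Thus

$$\frac{h_{n+1}}{h_n}=\theta_0\bigl(\rho^{n+1}(y_1)\bigr),\qquad n\ge0.$$

The orbit of $y_1$ is infinite. So we can choose a coordinate in which either $y_1=0$ and $\rho$ adds $1$, or $y_1=1$ and $\rho$ multiplies by $q$. Since $\theta_0$ has degree one and its pole is $y_1$, we get

$$\frac{h_{n+1}}{h_n}=\frac{a+bn}{n+1}\qquad\text{or}\qquad\frac{h_{n+1}}{h_n}=\frac{a-bq^n}{1-q^{n+1}}.$$

These recurrences say that $f=aw/(1-bw)$ or $F_q=(1-aw)/(1-bw)$. These are the two families (2). ∎
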